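\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Sawtooth phase boundary and the end of the delocalization cascade in the non-Hermitian interpolating Aubry-Andr\'e-Fibonacci chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work has shown that non-reciprocal hopping cuts off the cascade of delocalization transitions in the interpolating Aubry-Andr\'e-Fibonacci (IAAF) chain. We derive the ground-state phase boundary rigorously, for every potential strength $\lambda>0$, as the interpolation parameter $\beta$ becomes large. Let $\alpha$ be the inverse golden ratio and $\cosh\sigma=(1+\sqrt{25+16\lambda^2})/4$. The $N$th step of the cascade begins at $\beta_N=\sigma N\alpha^{-N}/(4\pi\sin\pi\alpha)$. On this step the critical non-reciprocity is $g_c=\frac14\sigma N\alpha^N[2-\beta/\beta_N+O(1/N)]$. Consecutive steps are joined by windows of relative width $O(1/N)$, in which we prove an upper bound. The boundary is therefore a sawtooth, and it produces re-entrant localization. At small non-reciprocity $g$ the number of localized steps grows only logarithmically, and the cascade ends at $\beta$ of order $|g|^{-1}\ln^2|g|$, with an explicit oscillating prefactor. Far beyond this scale the real component of the spectrum carries a vanishing fraction of the states.
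\end{abstract}

\maketitle

\section{Introduction}

Quasiperiodic chains can support extended, localized and critical states. The Aubry-Andr\'e (AA) chain has a localization transition at finite potential strength~\cite{AA}, whereas the Fibonacci chain is critical at every strength~\cite{KKT}. The interpolating Aubry-Andr\'e-Fibonacci (IAAF) model joins the two through a steepness parameter $\beta$~\cite{KZ}. Goblot \emph{et al.}~\cite{Goblot} found that it approaches criticality through a cascade, in which the ground state relocalizes on larger and larger clusters. They identified the hybridization mechanism and left an analytical description of the cascade open. Later work examined intermediate phases~\cite{Inter} and the mosaic and off-diagonal versions of the model~\cite{Dai,Offdiag}.

Non-reciprocal hopping competes with localization. A state is expected to remain localized while its inverse localization length exceeds the non-reciprocity $g$~\cite{HN}. The spectral form of this criterion is a theorem for random~\cite{GK} and strictly ergodic~\cite{WWYZ} potentials. It gives an explicit phase boundary when the Lyapunov exponent is known, as in the AA chain~\cite{Jiang}. For the IAAF chain, Zhai, Huang and Yin~\cite{Zhai} observed numerically that only a few plateaux of the inverse participation ratio (IPR) survive at $g\neq0$. To our knowledge, the positions of the steps, the value of $g$ that each withstands, and the point where the cascade stops have not been derived.

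In this paper we obtain all three at large $\beta$, with no assumption of weak or strong potential. The idea is to regard the IAAF chain as a Fibonacci chain with dilute, incomplete phason flips. Near the band edge these flips act as barriers whose strengths can be computed. The result is an explicit sawtooth law for the phase boundary. It also gives the Lyapunov exponent at the ground energy of the Hermitian chain.

Section~\ref{model} defines the model and proves the localization criterion for the IPR. Section~\ref{fib} treats the band edge of the Fibonacci chain. Section~\ref{casc} states and proves the sawtooth law and then turns to excited states. Section~\ref{sum} summarizes.

\section{The model and the localization criterion}\label{model}

The Hamiltonian is
\begin{equation}
(H\psi)_j=-e^{g}\psi_{j-1}-e^{-g}\psi_{j+1}+v_j\psi_j,\qquad
v_j=-\lambda\,\frac{\tanh\{\beta[\cos(2\pi\alpha j+\phi)-\cos\pi\alpha]\}}{\tanh\beta},
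\end{equation}
with $\lambda>0$ and $\alpha=(\sqrt5-1)/2$. Let $F_1=F_2=1$, $F_3=2,\dots$ be the Fibonacci numbers. On a ring of $L=F_k$ sites we replace $\alpha j$ by $\omega j$, where $\omega=F_{k-1}/F_k$. On the infinite chain and for even $L$, the map $\psi_j\to(-1)^j\psi_j$ gives the hopping sign of Ref.~\cite{Zhai}.

By the Perron-Frobenius theorem, the ring eigenvalue with least real part is real and simple, and its eigenvector $\psi$ is positive. For this ground state put ${\rm IPR}_g=\sum_j\psi_j^4/(\sum_j\psi_j^2)^2$.

Let $H_0$ be the infinite chain with $g=0$, and let $E_0$ be the bottom of its spectrum, which does not depend on $\phi$. Let $\gamma(E)$ be the Lyapunov exponent of the transfer matrices
\[
T(v_j)=\begin{pmatrix}v_j-E&-1\\1&0\end{pmatrix}.
\]
It is continuous~\cite{BJ} and obeys the Thouless formula $\gamma(E)=\int\ln|E-E'|\,dn(E')$, where $n$ is the density of states. In particular it decreases strictly on $(-\infty,E_0]$. Define
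\begin{equation}
g_c(\beta,\lambda)=\gamma(E_0).
\end{equation}
Throughout, $c$ and $C$ denote positive constants, and $A\asymp B$ means $cB\le A\le CB$.

\medskip\noindent\textbf{Proposition 1.} \emph{Fix $\beta,\lambda,g$. For large $L$ and every $\phi$,}
\[
{\rm IPR}_g\ge c/\ln L\quad\text{if }|g|<g_c,\qquad\qquad {\rm IPR}_g\asymp1/L\quad\text{if }|g|>g_c .
\]

The exponent $\lim\ln{\rm IPR}_g/\ln L$ is thus $0$ below $g_c$ and $-1$ above it. We call these phases localized and extended.

\medskip\noindent\emph{Proof for $|g|>g_c$.} By reflection take $g>0$. Choose $E_g<E_0$ with $\gamma(E_g)=g$. At this energy, let $m(x)$ be the ratio of consecutive values of the decaying solution of $H_0$, as a function of the phase $x\in\mathbb R/\mathbb Z$. It is a diagonal half-line Green function below the spectrum. Hence it is positive and analytic, and $\int\ln m=-g$. Since $\alpha$ is Diophantine, Fourier series give a smooth $f$ with $\ln m(x)+g=f(x+\alpha)-f(x)$.

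Because $|\omega-\alpha|\le L^{-2}$, the ring vector $\psi^0_j=e^{f(\omega j+\phi/2\pi)}$ satisfies $(H\psi^0)_j=[E_g+O(L^{-2})]\psi_j^0$. By positivity the ground energy is $E_g+O(L^{-2})$. Write $\psi_j=\psi^0_j\chi_j$ and $J_j=\psi^0_j\psi^0_{j+1}(\chi_{j+1}-\chi_j)$. The eigenvalue equation becomes
\[
e^gJ_{j-1}-e^{-g}J_j=O(L^{-2}\max\chi).
\]
So $\max|J|=O(L^{-2}\max\chi)$, and $\chi$ is constant up to a factor $1+O(1/L)$. This gives ${\rm IPR}_g\asymp1/L$.

\medskip\noindent\emph{Proof for $|g|<g_c$.} We use the Green function method of Ref.~\cite{BG}. The ground energy is at most the lowest level of any open segment, and that level does not depend on $g$. It is therefore at most $E_0+o(1)$. By compactness it suffices to treat energies near a fixed $E_*\le E_0$. Put $\gamma_*=\gamma(E_*)$ and fix a small $\epsilon$ with $0<7\epsilon<\gamma_*-|g|$.

Let $T_\ell$ be the transfer matrix over $\ell$ sites. For $(E,\omega)$ near $(E_*,\alpha)$, two facts follow from Theorem 1, Corollary 3 and Lemma 4 of Ref.~\cite{BJ}. First, $\|T_\ell\|\le Ce^{(\gamma_*+\epsilon)\ell}$ for all phases. Second, for large $\ell<L$, one has $\|T_\ell\|\ge e^{(\gamma_*-2\epsilon)\ell}$ outside a set of phases of measure $e^{-c\ell}$. Choose $\ell\asymp\ln L$ so that this measure is below $1/L$.

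The sum of the squared entries of $T_\ell$ is analytic and bounded by $e^{C\ell}$ in a fixed strip. It is thus within $1$ of a trigonometric polynomial of degree $O(\ell)$. Consequently the phases with $\|T_\ell\|<e^{(\gamma_*-3\epsilon)\ell}$ are covered by $O(\ell)$ arcs of total length at most $1/L$. The phases on the ring have spacing $1/L$, so only $O(\ell)$ sites are centres of such segments.

Take any other site $j$. The entries of $T_\ell$ are, up to sign, the determinants of the segment centred at $j$ with at most one site removed from each end. One of them has modulus at least $\frac12e^{(\gamma_*-3\epsilon)\ell}$. Cramer's rule on that segment gives
\[
\psi_j\le Ce^{-(\gamma_*-|g|-7\epsilon)\ell/2}\max_{|i-j|\le\ell}\psi_i .
\]
Squaring and summing shows that these sites carry a fraction $o(1)$ of the norm. The Cauchy-Schwarz inequality on the remaining $O(\ln L)$ sites completes the proof. $\square$

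\section{The band edge in the Fibonacci limit}\label{fib}

\subsection{Phason bonds and palindromes}

Give the bond $(j,j+1)$ the coordinate $y_j=\alpha j+\alpha/2+\phi/2\pi$, reduced modulo $1$ to $(-\frac12,\frac12]$. At $\beta=\infty$, site $j$ is a well $\mathsf A$ with $v_j=-\lambda$ if $y_j\in(0,\alpha)$ modulo $1$. Otherwise it is a barrier $\mathsf B$ with $v_j=\lambda$. A bond with small $y_j$ carries $\mathsf{AB}$ for $y_j>0$ and $\mathsf{BA}$ for $y_j<0$. This exchange is the phason flip. Since $E_0$ and $\gamma$ do not depend on $\phi$, we take $\phi$ generic from now on.

We use standard facts about the golden rotation~\cite{Words}. Put $d_k=F_k\alpha-F_{k-1}=-(-\alpha)^k$. Let $\Pi_k$ be the word on sites $2,\dots,F_k-1$ when $y_0=0$. Each $\Pi_k$ is a palindrome. The word $\Pi_3$ is empty, $\Pi_4=\mathsf A$, and for $k\ge4$
\begin{equation}\label{words}
\Pi_{k+1}=\Pi_k\,\mathsf{AB}\,\Pi_{k-1}\quad(k\text{ odd}),\qquad
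\Pi_{k+1}=\Pi_k\,\mathsf{BA}\,\Pi_{k-1}\quad(k\text{ even}).
\end{equation}

For large $m$, mark the bonds with $|y_j|<\alpha^m/2$. Then the following hold.

(G1) Consecutive marked bonds are $F_k$ sites apart, with $k=m+1$ or $m+2$, and their coordinates differ by $d_k$. For each $k$, the mean $\bar y$ of the two coordinates is equidistributed on $|\bar y|<(\alpha^m-\alpha^k)/2$, with density $d\bar y$ per site.

(G2) The word strictly between the two bonds is $\Pi_k$.

(G3) Of the bonds in between, those at distances $F_{k-2}$ and $F_{k-1}$ from the first have coordinates $\bar y\pm\alpha^{k-3}/2$. All others are at least $\alpha^{k-3}/2+\alpha^{k-1}$ from $\bar y$.

Fact (G1) is the first-return map of the rotation. For (G2), move the starting coordinate $y$ to $0$. A letter can change only if some $-i\alpha$ with $0<i<F_k$ lies between $0$ and $y$. But then $y+i\alpha$ would be an earlier return. Fact (G3) follows from $d_k=d_{k-1}+d_{k-2}$, because any $F_k$ consecutive coordinates are at least $\alpha^{k-1}$ apart.

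\subsection{An exact recursion}

Write $\lambda=\sinh\eta$ and $\rho=\cosh\eta$, and set
\[
R=\frac1{\sqrt{2\rho}}\begin{pmatrix}\rho-E&-1\\-\rho-E&-1\end{pmatrix},\qquad
R'=\frac1{\sqrt{2\rho}}\begin{pmatrix}-\rho-E&\rho-E\\1&1\end{pmatrix}.
\]
Both have determinant $-1$. We represent a segment with transfer matrix $\mathcal T$ by
\begin{equation}\label{seg}
R\mathcal TR'=\frac1{2\rho}\begin{pmatrix}D(-\rho,\rho)&D(\rho,\rho)\\D(-\rho,-\rho)&D(\rho,-\rho)\end{pmatrix}.
\end{equation}
Here $D(v,v')$ is $\det(H_0-E)$ for the open segment extended by one site at each end, with potentials $v$ and $v'$. We represent a bond with potentials $v,v'$ by
\begin{equation}\label{bond}
K=R'^{-1}T(v')T(v)R^{-1}=\frac1{2\rho}\begin{pmatrix}(\rho+v)(\rho-v')+1&(\rho-v)(\rho-v')-1\\(\rho+v)(\rho+v')-1&(\rho-v)(\rho+v')+1\end{pmatrix}.
\end{equation}
In a product of alternating segments and bonds the inner factors $R,R'$ cancel. The advantage of this basis is that $K$ is independent of $E$ and is diagonal on Fibonacci bonds. It equals ${\rm diag}(e^{-\eta},e^{\eta})$ for $\mathsf{AB}$ and the inverse for $\mathsf{BA}$.

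Let $P_k$ be the matrix (\ref{seg}) of $\Pi_k$. Its diagonal entries agree because $\Pi_k$ is a palindrome. With $\eta_k=(-1)^k\eta$, Eq.~(\ref{words}) gives
\begin{equation}\label{Prec}
P_k=\begin{pmatrix}p_k&q_k\\r_k&p_k\end{pmatrix},\qquad
P_{k+1}=P_{k-1}\Lambda_kP_k,\qquad \Lambda_k={\rm diag}(e^{\eta_k},e^{-\eta_k}).
\end{equation}
For $k\ge5$ we also have $P_{k-2}=P_kP_{k-1}^{-1}\Lambda_k$. Hence
\begin{equation}\label{two}
q_{k+1}=e^{\eta_k}p_{k-1}q_k+e^{-\eta_k}p_kq_{k-1},\qquad
e^{\eta_k}q_{k-2}=p_{k-1}q_k-p_kq_{k-1}.
\end{equation}
Equality of the diagonal entries of $P_{k+1}$ reads
\[
2p_{k-1}p_k\sinh\eta_k=e^{\eta_k}r_{k-1}q_k-e^{-\eta_k}q_{k-1}r_k .
\]
Multiplying the two equations (\ref{two}), and using this relation and $\det P_k=1$, we get
\begin{equation}\label{qrec}
q_{k+1}q_{k-2}=q_k^2-e^{-2\eta_k}q_{k-1}^2 .
\end{equation}
With $x=\rho-E$, the first determinants are
\[
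2\rho q_3=x^2-1,\qquad 2\rho q_4=x(x^2-e^\eta x-2),\qquad q_5=(x^2-e^\eta x-1)(q_4-e^{-\eta}q_3).
\]
So Eq.~(\ref{qrec}) holds for all $k\ge3$ if we define $2\rho q_1=x+e^\eta$ and $2\rho q_2=x+e^{-\eta}$. In terms of $Y_k=e^{-\eta_k}q_{k-1}/q_k$ it becomes
\begin{equation}\label{Yrec}
Y_{k+1}=\frac{e^{\eta_k}Y_{k-1}Y_k}{1-Y_k^2},\qquad
Y_2=\frac{x+e^\eta}{e^\eta x+1},\qquad Y_3=\frac{e^\eta x+1}{x^2-1}.
\end{equation}

Let $\varepsilon_k$ be the lowest zero of $q_k$, for $k\ge3$. It is the ground energy of the cluster $(\rho,\Pi_k,\rho)$ of $F_k$ sites, so $\varepsilon_k\ge-\lambda-2$. Both $Y_2$ and $Y_3$ are positive and increase with $E$ below $\varepsilon_3=\rho-1$. By induction, for $k\ge3$, $Y_k$ increases from $0$ to $\infty$ on $(-\infty,\varepsilon_k)$, and $\varepsilon_{k+1}<\varepsilon_k$ is the point where $Y_k=1$.

The recursion (\ref{Yrec}) has a positive two-cycle, given by $1/Y_k^*-Y_k^*=e^{\eta_k}$. It is the counterpart of the known band-edge cycle of the trace map~\cite{KST}. It satisfies $Y_k^*Y_{k+1}^*=e^{-\sigma}$, where
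\begin{equation}\label{sigma}
\sigma={\rm arsinh}\frac{e^\eta}2+{\rm arsinh}\frac{e^{-\eta}}2,\qquad
\cosh\sigma=\frac{1+\sqrt{25+16\lambda^2}}4 .
\end{equation}

Call $E$ \emph{$n$-admissible} if $-\lambda-3\le E<\varepsilon_{n-1}$ and $\frac12\le Y_{n-1}(E)\le2$. These energies form an interval around $\varepsilon_n$. Put $S_k={\rm diag}(e^{\sigma k/4},e^{-\sigma k/4})$.

\medskip\noindent\textbf{Lemma 2.} \emph{Let $n\ge7$ and let $E$ be $n$-admissible. With constants depending only on $\lambda$:}

(i) \emph{$q_k\asymp e^{\sigma k/2}$ for $k\le n-1$;}

(ii) \emph{$\|S_k^{-1}P_kS_k\|\le C$ for $3\le k\le n$;}

(iii) \emph{the transfer matrix of every subword of $\Pi_n$ has norm at most $C^n$.}

\medskip\noindent\emph{Proof.} Let $s_k=\ln(Y_k/Y_k^*)$. The numbers $s_2$, $s_3$ and $s_{n-1}$ are bounded. So is $s_{n-2}$, because $Y_{n-3},Y_{n-2}<1$ and Eq.~(\ref{Yrec}) gives $Y_{n-2}/(1-Y_{n-2}^2)\ge e^{-\eta}/2$.

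The function $t\mapsto t-\ln(1-e^{2t})$ has derivative at least $1$ for $t<0$. Hence
\[
s_{k+1}=s_{k-1}+\kappa_ks_k,\qquad \kappa_k\ge1,\qquad 3\le k\le n-2 .
\]
In particular $s_ks_{k+1}$ is nondecreasing in $k$. While $s_ks_{k+1}\le0$, the recursion gives $|s_k|\le|s_{k-1}|-|s_{k+1}|$. Once $s_{k-1}s_k\ge0$, it gives $|s_k|\le|s_{k+1}|-|s_{k-1}|$. At most one index belongs to neither range, and there $|s_k|\le|s_{k-1}|+|s_{k+1}|$. Telescoping yields $\sum_k|s_k|\le C$, which proves (i).

By Eq.~(\ref{qrec}), also $|q_n|\le Ce^{\sigma n/2}$. Equation~(\ref{two}) gives $2\rho p_kq_{k-1}=q_{k+1}-e^{2\eta_k}q_{k-2}$, so $p_k$ is bounded for $k<n$. Then $r_k=(p_k^2-1)/q_k=O(e^{-\sigma k/2})$. This proves (ii) for $k<n$, and Eq.~(\ref{Prec}) gives the case $k=n$.

For (iii), let $Z_k$ be the maximum of $\|\mathcal TR'S_k\|$ over the transfer matrices $\mathcal T$ of prefixes of $\Pi_k$. Equation~(\ref{words}) and (ii) give $Z_{k+1}\le C\max(Z_k,Z_{k-1})$ for $k<n$. The matrix of a subword is that of one prefix times the inverse of another, and (iii) follows. $\square$

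\section{The cascade at large $\beta$}\label{casc}

\subsection{Ground state}

With $\sigma$ as in Eq.~(\ref{sigma}), define
\begin{equation}
\beta_N=\frac{\sigma N}{4\pi\alpha^N\sin\pi\alpha},\qquad g_N=\frac{\sigma N\alpha^N}4 .
\end{equation}
Given a constant $C_0$, we call $|\beta/\beta_N-1|\le C_0/N$ the $N$th \emph{window}. The interval between windows $N$ and $N+1$ is the $N$th \emph{step}.

\medskip\noindent\textbf{Theorem 3.} \emph{For every $\lambda>0$ there is a $C_0$ such that, for all large $N$,}
\begin{align}
g_c&=g_N\left[2-\frac\beta{\beta_N}+O\!\left(\frac1N\right)\right]&&\text{on the $N$th step},\label{saw}\\
g_c&\le g_N\left[1+O\!\left(\frac1N\right)\right]&&\text{in the $N$th window}.\label{win}
\end{align}
\emph{The implied constants depend only on $\lambda$.}

\medskip
Along a step, $\beta/\beta_N$ runs from $1$ to $1/\alpha$ in the limit, and $g_c$ falls linearly from $g_N$ to $\alpha^2g_N$. Across the next window it rises to $g_{N+1}\simeq\alpha g_N$, a gain by the golden ratio. In particular $g_c\asymp\beta^{-1}\ln^2\beta$ on the steps. The Hermitian ground state is therefore localized on all high steps, even for $\lambda$ below the AA threshold $2$.

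The proof also shows that on the $N$th step $E_0$ is pinned just above $\varepsilon_{N+3}$, the ground energy of a cluster of $F_{N+3}$ sites. This makes the cluster picture of Refs.~\cite{Goblot,Zhai} quantitative.

\medskip\noindent\textbf{Corollary 4.} \emph{For small $g\ne0$, define $M$ by $g_{M+1}\le|g|<g_M$, and put $r=|g|/g_M$.}

(a) \emph{The ground state is localized throughout step $N$ for $N_0(\lambda)\le N\le M-3$. It is extended for all $\beta\ge\beta_{M+2}$. The number of localized steps is thus}
\[
M+O(1)=\frac{\ln(1/|g|)+\ln\ln(1/|g|)}{\ln(1/\alpha)}+O(1).
\]

(b) \emph{Let $g\to0$ with $r\in(\alpha,1)$ fixed. Up to relative errors $O(1/M)$ in the endpoints, the ground state is}
\[
\begin{array}{ll}
\text{localized for}&\beta_{M-1}<\beta<(2-\alpha r)\beta_{M-1},\\
\text{extended for}&(2-\alpha r)\beta_{M-1}<\beta<\beta_M,\\
\text{localized for}&\beta_M<\beta<(2-r)\beta_M,\\
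\text{extended for all}&\beta>(2-r)\beta_M .
\end{array}
\]
\emph{The end of the cascade, $\beta_c=\sup\{\beta:g_c(\beta,\lambda)\ge|g|\}$, is at}
\begin{equation}\label{end}
\beta_c=[\,r(2-r)+o(1)\,]\;\frac{\sigma^2}{16\pi\sin(\pi\alpha)\ln^2\alpha}\;\frac{\ln^2|g|}{|g|}.
\end{equation}

\noindent\emph{Proof.} Compare $|g|$ with Eqs.~(\ref{saw}) and (\ref{win}), using $g_{N+1}/g_N=\alpha(1+1/N)$, and apply Proposition 1. Equation~(\ref{end}) follows from $\beta_Mg_M=\sigma^2M^2/(16\pi\sin\pi\alpha)$. $\square$

\medskip
Since $\beta_c$ is monotone in $|g|$, Eq.~(\ref{end}) also controls arbitrary sequences $g\to0$. The bracket is then replaced by a number between $1-\alpha^4-o(1)$ and $1+o(1)$.

\subsection{Proof of the sawtooth law}

Let $\beta$ lie in the $N$th window or on the $N$th step. Put
\[
b=4\pi\beta\sin\pi\alpha,\qquad h=\frac{\sigma N}2,\qquad a=\frac{b\alpha^N}2=h\,\frac\beta{\beta_N},\qquad z_j=by_j .
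\]
In both cases $h-\alpha a\ge\sigma(C_0-1)/2$. On the step $a-h\ge\sigma C_0/2$, and in the window $|a-h|\le\sigma C_0/2$. The constant $C_0$ is chosen last. Unless stated otherwise, other constants do not depend on it, and $o(\cdot)$ refers to $N\to\infty$ at fixed $C_0$.

Let $E$ be $(N+3)$-admissible. A tilde denotes conjugation, $\tilde P=S_N^{-1}PS_N$. This divides the upper right entry by $e^h$ and multiplies the lower left entry by $e^h$. By Lemma 2, $\tilde P_k$ is bounded for $N-O(1)\le k\le N+3$, and $\tilde q_N,\tilde q_{N+1},\tilde q_{N+2}\asymp1$.

We allow a complex phase, $z_j\to z_j+i\vartheta$ with $|\vartheta|\le1$. The argument of $\tanh$ then has imaginary part at most $1/(2\sin\pi\alpha)+o(1)<\pi/2$ in modulus, so the potential remains analytic and bounded. The symbols $y_j,z_j$ always denote the real parts, and these determine the reference Fibonacci word.

\medskip\noindent\emph{1. Reduction to phason bonds.}
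At real phase the argument of $\tanh$ at site $j$ has modulus $2\beta|\sin\pi y_j\sin\pi y_{j-1}|$. The complex shift changes its real part by $O(1/\beta)$. Hence $v_j$ differs from its Fibonacci value by at most
\begin{equation}\label{tail}
C\exp[-c\beta\min(|y_j|,|y_{j-1}|)].
\end{equation}
Mark the bonds with $|y|<\alpha^{N-m_0}/2$. Away from marked bonds, (\ref{tail}) is at most $C\exp(-c\alpha^{-m_0}N)$. The segments between marked bonds have length at most $C^N$. Expand their transfer matrices in the deviations and use (G2) and Lemma 2(iii). For a sufficiently large $m_0=m_0(\lambda)$, each such segment has matrix $\tilde P_k+O(e^{-2h})$.

On a marked bond the potentials are $-\lambda\tanh(u+w)$ and $\lambda\tanh(u-w)$, up to $O(e^{-2\beta})$. With $\hat y=y+i\vartheta/b$,
\[
u=\beta\sin\pi\alpha\,\sin2\pi\hat y=\tfrac12(z+i\vartheta)+o(1),\qquad
w=-\beta\cos\pi\alpha\,(1-\cos2\pi\hat y)=o(1).
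\]
Equation~(\ref{bond}) shows that $K$ differs from its diagonal Fibonacci value $K^F$ by $O(e^{-|z|})$, and that
\[
2\rho K_{21}=\frac{\lambda^2\cosh2w-\lambda\rho\sinh2w}{\cosh(u+w)\cosh(u-w)}+O(e^{-2\beta}).
\]
Therefore
\begin{equation}\label{W}
\tilde K=K^F+\begin{pmatrix}O(e^{-|z|})&O(e^{-h-|z|})\\W&O(e^{-|z|})\end{pmatrix},\qquad
W=\frac{\lambda^2e^h\,[1+o(1)]}{2\rho\cosh^2[(z+i\vartheta)/2]} .
\end{equation}
Each marked bond is a barrier of strength $|W|\asymp e^{h-|z|}$.

\medskip\noindent\emph{2. Boxes.}
Cut the chain at the bonds with $|z|<\alpha a$, that is, $|y|<\alpha^{N+1}/2$. By (G1) this leaves boxes of two types. Let $\xi$ be the mean of the $z$ coordinates of the two end bonds of a box.
\begin{itemize}
\item A short box has $F_{N+2}$ sites, $|\xi|<\alpha^3a$, and end bonds at $\xi\pm\alpha^2a$.
\item A long box has $F_{N+3}$ sites, $|\xi|<\alpha^2a$, and end bonds at $\xi\pm\alpha^3a$.
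\end{itemize}
Let $B$ be the matrix (\ref{seg}) of the segment strictly between the end bonds, and put $\Delta=\tilde B_{12}$. By Part 1, $\tilde B$ is a product of a bounded number of segment and bond matrices.

By (G3), every bond inside a short box has $|z|\ge(\alpha^{-1}-\alpha^3)a=(1+\alpha^2)a$. All its barriers are $o(1)$. Hence $\tilde B=\tilde P_{N+2}+o(1)$ and $|\Delta|\asymp1$.

A long box contains two principal barriers, at $z=\xi\pm a$. Their strengths are
\[
W_\pm=\frac{2\lambda^2}\rho\,e^{h-a\mp(\xi+i\vartheta)}[1+o(1)].
\]
Put $X=e^{h-a+|\xi|}$. Expand $\tilde B$ in the corrections found in Part 1. The principal bonds split $\Pi_{N+3}$ into $\Pi_{N+1},\Pi_N,\Pi_{N+1}$, and either one alone splits it into $\Pi_{N+1}$ and $\Pi_{N+2}$. So the terms with no corrections other than $W_\pm$ contribute to $\Delta$
\[
\tilde q_{N+3}+\tilde q_{N+1}\tilde q_{N+2}(W_++W_-)+\tilde q_{N+1}^2\tilde q_NW_+W_- .
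\]
By (G3), the other interior bonds have $|z|\ge(1+2\alpha^2)a-|\xi|$. Their corrections are both $o(1)$ and $o(X)$. The same holds for the remaining entries of the principal corrections and for the segment errors $O(e^{-2h})$. In any term, these small factors are multiplied by at most $C(1+|W_+|)(1+|W_-|)$. We obtain
\begin{equation}\label{Delta}
\Delta=\tilde q_{N+3}+G'+G\cosh(\xi+i\vartheta)+o(X),\qquad
\|\tilde B\|\le C(1+e^{h-a})(1+X).
\end{equation}
Here $G\asymp e^{h-a}$ and $G'\asymp e^{2(h-a)}$ are positive and independent of $\xi$ and $\vartheta$.

Every cut bond has $|W|\ge ce^{h-\alpha a}$. At either end of a long box we also have $|W|X\ge ce^{2(h-\alpha a)}$, because $1+\alpha^3=2\alpha$. Suppose that $|\Delta|\ge cX$ for all long boxes. Then, for every box and for each of its end bonds,
\begin{equation}\label{dom}
\|\tilde B\|\le\delta\,|\Delta W|,\qquad \delta=Ce^{\alpha a-h}+o(1).
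\end{equation}
We can make $\delta$ as small as we wish by taking $C_0$ large.

\medskip\noindent\emph{3. The lower bound $E_0\ge\varepsilon_{N+3}$.}
Take $\vartheta=0$ and an admissible $E<\varepsilon_{N+3}$. Then $\tilde q_{N+3}>0$, so $\Delta\ge cX$ on long boxes and (\ref{dom}) holds. Also $|v_j|<\rho$ for large $\beta$.

On a cut bond the matrix $\left(\begin{smallmatrix}\rho+v&-1\\-1&\rho+v'\end{smallmatrix}\right)$ has determinant $2\rho K_{21}>0$ and trace in $(0,4\rho)$. It is therefore at least $K_{21}/2$. So $H_0$ is bounded below by the direct sum of the decoupled boxes, with each end potential replaced by $-\rho+2\rho t$. Here $t=e^{-h}W/4\rho\in(0,1]$ is evaluated on the adjacent cut bond.

The determinant of a box is affine in each end potential. By Eq.~(\ref{seg}), for end parameters $t,t'$ it equals
\[
2\rho\left[tt'B_{12}+(1-t)t'B_{11}+t(1-t')B_{22}+(1-t)(1-t')B_{21}\right]=2\rho\,tt'e^h\Delta\,[1+O(\delta)].
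\]
This stays positive as we raise $t$ and $t'$ to $1$.

Next multiply all interior deviations from the Fibonacci potential by $\tau$, and lower $\tau$ from $1$ to $0$. By Eq.~(\ref{bond}), each interior $W$ becomes $\tau W[1+o(1)]$, and every other correction also acquires a factor $\tau$. For a long box,
\[
\Delta=\tilde q_{N+3}+\tau^2G'+\tau[G\cosh\xi+o(X)]>0 .
\]
For a short box, $\Delta=\tilde q_{N+2}+o(1)>0$.

No eigenvalue crosses $E$ during either deformation. The final box has lowest eigenvalue $\varepsilon_{N+3}$ or $\varepsilon_{N+2}$, and both exceed $E$. Hence $H_0\ge E$. Letting $E\uparrow\varepsilon_{N+3}$ proves the bound.

\medskip\noindent\emph{4. Pinning of $E_0$ on a step.}
Define $E_+<\varepsilon_{N+2}$ by $Y_{N+2}(E_+)^2=1+C_1e^{h-a}$. For given $C_1$, this energy is admissible once $C_0$ is large. Equation~(\ref{qrec}) gives $\tilde q_{N+3}(E_+)\le-cC_1e^{h-a}$. We may therefore fix $C_1$ so that Eq.~(\ref{Delta}) gives $\Delta<0$ at $E_+$ for long boxes with $|\xi|\le1$ and $\vartheta=0$.

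Such a box, with end potentials $\rho$, has a negative determinant and hence an eigenvalue below $E_+$. The true end potentials are smaller than $\rho$, so the variational principle gives $E_0<E_+$. Together with Part 3 and the monotonicity of $Y_{N+2}$, this shows that $E_0$ is admissible and that
\begin{equation}\label{pin}
|\tilde q_{N+3}(E_0)|\le Ce^{h-a}.
\end{equation}

\medskip\noindent\emph{5. The Lyapunov exponent on a step.}
Set $E=E_0$. At real phase $\Delta$ may vanish. We avoid these resonances by a complex shift and return to the real phase by convexity, an idea taken from Refs.~\cite{SS,DK}.

With $\hat\xi=\xi+i\vartheta$, factor the main term of Eq.~(\ref{Delta}) as
\[
\tilde q_{N+3}+G'+G\cosh\hat\xi=\tfrac12G\,e^{-\hat\xi}(e^{\hat\xi}-\zeta)(e^{\hat\xi}-\zeta^{-1}).
\]
At least two values $\vartheta_1<\vartheta_2$ in $\{\frac13,\frac23,1\}$ are at distance at least $\frac16$ from $\pm\arg\zeta$. For these, $|e^{\hat\xi}-\zeta^{\pm1}|\ge c(e^\xi+|\zeta|^{\pm1})$ for all real $\xi$. This gives $|\Delta|\ge cX$, and Eq.~(\ref{pin}) gives $|\Delta|\le CX$. So $|\Delta|\asymp X$ on every long box, and (\ref{dom}) holds.

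Let a vector $(x_1,x_2)$ with $|x_2|\le\sqrt\delta\,|Wx_1|$ enter a cut bond of strength $W$. By Eq.~(\ref{W}) it leaves as $\big(O(|x_1|),\,Wx_1[1+O(\sqrt\delta)]\big)$. After the following box its components are
\[
x_1'=\Delta Wx_1[1+O(\sqrt\delta)],\qquad |x_2'|\le C\|\tilde B\|\,|Wx_1|\le C\delta\,|W'x_1'|,
\]
where $W'$ is the strength of the next cut bond. For small $\delta$ the cone condition is reproduced. Each bond and box together thus add $\ln|W|+\ln|\Delta|+O(1)$ to $\ln|x_1|$.

The cone spans $\mathbb C^2$, so this growth rate is the Lyapunov exponent $\gamma_\vartheta$ at the shifted phase. Averaging with (G1), we find for $\vartheta=\vartheta_1,\vartheta_2$
\begin{align}
\gamma_\vartheta&=\frac1b\int_{-\alpha a}^{\alpha a}(h-|z|)\,dz+\frac1b\int_{-\alpha^2a}^{\alpha^2a}(h-a+|\xi|)\,d\xi+O(\alpha^N)\nonumber\\
&=\frac{2ah-a^2}b+O(\alpha^N)=g_N\left(2-\frac\beta{\beta_N}\right)+O(\alpha^N).\label{int}
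\end{align}
We used $\alpha+\alpha^2=1$ and $3\alpha^2-\alpha^4=1$.

For a real analytic potential, $\gamma_\vartheta$ is even and convex in $\vartheta$~\cite{Avila}. Hence
\[
\frac{\vartheta_2\gamma_{\vartheta_1}-\vartheta_1\gamma_{\vartheta_2}}{\vartheta_2-\vartheta_1}\le\gamma(E_0)\le\gamma_{\vartheta_1}.
\]
Since $\vartheta_2-\vartheta_1\ge\frac13$, both bounds have the form (\ref{int}). This proves Eq.~(\ref{saw}).

\medskip\noindent\emph{6. The window.}
By Part 3 and the monotonicity of $\gamma$ below the spectrum, $g_c\le\gamma(\varepsilon_{N+3})$. In the window $a=h+O(1)$, with constants that now depend on $C_0$. Thus $\|\tilde K\|\le Ce^{h-|z|}$ on cut bonds, $\|\tilde B\|\le CX$ on long boxes, and $\|\tilde B\|\le C$ on short boxes. Multiplying these norms bounds $\gamma(\varepsilon_{N+3})$ by the same expression (\ref{int}). This proves Eq.~(\ref{win}). $\square$

\subsection{Excited states}

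For $g\ne0$, the spectrum of the infinite chain consists of the level set $\{E\in\mathbb C:\gamma(E)=|g|\}$ and a real component~\cite{WWYZ}. The real component is the part of the spectrum of $H_0$ on which $\gamma>|g|$. Its weight is controlled by the same scale as the ground state.

\medskip\noindent\textbf{Proposition 5.} \emph{For large $\beta$ and all $g\ne0$,}
\[
n\{E:\gamma(E)\ge|g|\}\le C(\lambda)\,\frac{\ln^2\beta}{|g|\,\beta}.
\]

\noindent\emph{Proof.} Let $\Sigma_F$, $\gamma_F$ and $n_F$ be the spectrum, Lyapunov exponent and density of states of the Fibonacci chain. Uniformly for $E\in\Sigma_F$, every Fibonacci subword of length $\ell$ has a transfer matrix of norm at most $C\ell^{C}$~\cite{IT,DL}. Mark the bonds with $|y|<\alpha^m/2$, where $\alpha^m$ is comparable to a large multiple of $\beta^{-1}\ln\beta$. By Eq.~(\ref{tail}), the true transfer matrix between marked bonds has norm at most $\beta^C$. Marked bonds have density $\alpha^m$, so $\gamma\le\Gamma:=C\beta^{-1}\ln^2\beta$ on $\Sigma_F$.

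The function $\gamma-\gamma_F$ is subharmonic off $\Sigma_F$ and vanishes at infinity. Since $\gamma$ is upper semicontinuous and $\gamma_F\ge0$, the maximum principle gives $\gamma\le\gamma_F+\Gamma$ everywhere. The symmetry of the Thouless kernel now yields
\[
\int\gamma\,dn\le\Gamma+\int\gamma_F\,dn=\Gamma+\int\gamma\,dn_F\le2\Gamma .
\]
Markov's inequality finishes the proof. $\square$

\section{Summary}\label{sum}

We have derived the large-$\beta$ ground-state phase boundary of the non-reciprocal IAAF chain for every potential strength. It is the sawtooth (\ref{saw}), and at leading order $\lambda$ enters only through the explicit number $\sigma$. The truncation of the cascade seen in Ref.~\cite{Zhai} thereby becomes a quantitative law. The number of localized steps is logarithmic in $1/|g|$, the boundary is re-entrant, and the final transition is given by Eq.~(\ref{end}). Far beyond that point, the real component of the spectrum has vanishing weight.

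The results are asymptotic, and we have not estimated how large $N$ must be. Inside the narrow windows we have only the upper bound (\ref{win}). It suffices to locate the end of the cascade, but it does not exclude further narrow extended regions before that point. The depth of possible dips of $g_c$ in these windows remains open.

\end{document}
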